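# A short proof of the Li–Broersma–Wang bound for the bipartite Erdős–Gyárfás function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Broersma and Wang used the color energy method to prove that $r(K_{n,n},K_{p,p},p^2-p+1)=\Omega(n^{2-2/\lfloor p/2\rfloor})$. We give a short proof from first principles, which also improves the exponent to $2-1/\lfloor p/3\rfloor$ for $p\ge3$. It rests on one lemma, from which their conjecture on the quadratic threshold follows in a few lines. A separate section gives elementary proofs of their three other bounds that relied on color energy.

## 1. Introduction

Let $r(K_{n,n},K_{s,t},q)$ be the least number of colors in an edge-coloring of $K_{n,n}$ in which every copy of $K_{s,t}$, in either orientation, receives at least $q$ colors. The number of *repetitions* in a set of edges is its size minus its number of colors. This number does not decrease when edges are added. Put
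$$g(s,t;m)=r(K_{n,n},K_{s,t},st-m+1).$$
Thus $g(s,t;m)$ is the least number of colors for which every $K_{s,t}$ can have fewer than $m$ repetitions. Throughout, $n$ is large in terms of the parameters of the theorems.

### Previous results

Axenovich, Füredi and Mubayi [1, Theorem 3.2] proved that, for $2\le s\le t$ and $1\le m<st$,
$$g(s,t;m)=O\big(n^{(s+t-2)/m}\big). \tag{1}$$
They also showed that $g(p,p;p-1)=\Theta(n^2)$, and that $g(p,p;p)=\Omega(n^{4/3})$ for $p\ge6$. Li, Broersma and Wang improved the last bound.

**Theorem A** ([5, Theorem 1.6]). *For every $p\ge2$,*
$$r(K_{n,n},K_{p,p},p^2-p+1)=\Omega\big(n^{2-2/\lfloor p/2\rfloor}\big).$$

Of the many bounds in [5], this is the one we treat as the main theorem. I know of no other proof of it and of no improvement. The proof in [5] adapts an argument of Fish, Pohoata and Sheffer [4] for complete graphs. It uses:

- Corrádi's lemma, to exclude monochromatic stars;
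- a color energy graph on pairs of vertices, with three pruning steps;
- the even cycle theorem $\mathrm{ex}(n,n,C_{2k})=O(n^{1+1/k})$;
- a long case analysis of cycles that degenerate when projected back to $K_{n,n}$;
- results from [1] for $4\le p\le6$.

### What is new

**Theorem 1.** *For every $p\ge3$,*
$$r(K_{n,n},K_{p,p},p^2-p+1)=\Omega\big(n^{2-1/\lfloor p/3\rfloor}\big).$$

The whole proof is Section 2. It needs none of the five ingredients above. It uses only Cauchy–Schwarz, the pigeonhole principle and basic facts about trees and cycles.

Theorem 1 contains Theorem A, whose case $p=2$ is trivial. Indeed, $2\lfloor p/3\rfloor\ge\lfloor p/2\rfloor$ holds by inspection for $3\le p\le8$, and $2\lfloor p/3\rfloor\ge 2(p-2)/3>p/2$ for $p\ge9$. The improvement is strict unless $p\in\{4,5,8\}$. So [5, Problem 8.3], which asks whether Theorem A is tight, has a negative answer.

The same lemma proves [5, Conjecture 8.2], and hence also Theorems 1.3 and 1.5 of [5].

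**Theorem 2.** *For all $t\ge s\ge2$,*
$$r\big(K_{n,n},K_{s,t},st-\lfloor (s+t)/2\rfloor+2\big)=\Theta(n^2).$$

By (1), requiring one color fewer gives $o(n^2)$, so this is exactly the quadratic threshold. In [5] the threshold was located in general only up to an additive error of $2$.

The authors of [5] name three further results that they could not prove without color energy, namely their Theorems 1.7–1.9. Section 4 proves these too, two of them in stronger form. It is not needed for Theorems 1 and 2.

### The idea

Fix one vertex $a$, and record each coincidence of colors $c(xy)=c(az)$ as an edge $yz$ with label $x$. Different edges $xy$ always contribute different repetitions, however the vertices overlap, so there are no degenerate cases. It remains to find a small connected graph containing a cycle and a repeated label.

The second-moment count below is of the kind that underlies color energy [6]. The observation about double stars appears in the proof of [5, Theorem 1.1]. Passing to the link of a vertex and growing a configuration greedily are standard in the Brown–Erdős–Sós problem [3]. The count of trails is a variant of the Moore bound.

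## 2. Proof of Theorem 1

Let $A,B$ be the sides of $K_{n,n}$. A vertex *sees* a color if it lies on an edge of that color. Multigraphs may have loops and parallel edges, which form cycles of length $1$ and $2$. A *trail* is a walk with no repeated edge.

**Lemma 3.** *Let $2\le s\le t$, $1\le m\le s+t-2$ and $d\ge1$ be integers, and suppose that $g(s,t;m)\le n^2/(12t^2d)$. Then there is a nonempty edge-labeled multigraph $H$, with at most $n$ vertices and at most $n$ labels, such that:*

*(a) every vertex lies on at least $d$ edges, and every label is used on at least $d$ edges;*

*(b) no set of $m$ edges has both at most $t$ vertices and at most $s-1$ labels.*

*Proof.* Take a coloring $c$ with $N\le n^2/(12t^2d)$ colors in which every $K_{s,t}$ has fewer than $m$ repetitions.

Every edge has an end that lies on fewer than $t$ edges of its color. Otherwise the edge would be the middle edge of a monochromatic double star with $s+t-1$ edges inside a $K_{s,t}$, giving $s+t-2\ge m$ repetitions. By symmetry, assume that at least half of the edges have such an end in $A$.

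Let $n_i$ be the number of vertices of $A$ that see color $i$. Then $n^2/(2t)\le\sum_i n_i\le n^2$, and Cauchy–Schwarz gives
$$\sum_i n_i(n_i-1)\ \ge\ \frac{n^4}{4t^2N}-n^2\ \ge\ 2dn^2 .$$
The left side counts triples $(a,x,i)$ in which distinct $a,x\in A$ both see $i$. So for some $a\in A$ there are at least $2dn$ edges $xy$, with $x\in A\setminus\{a\}$ and $y\in B$, whose colors are seen by $a$.

For each such edge $xy$, choose one $z\in B$ with $c(az)=c(xy)$, and draw an edge $yz$ with label $x$. This defines a labeled multigraph on $B$.

Any $m$ of its edges come from $m$ distinct edges $xy$ avoiding $a$, each of which repeats the color of an edge $az$. So $a$, their labels and their vertices together span at least $m$ repetitions in $K_{n,n}$. This proves (b).

Now, as long as some vertex or label occurs on at least one but fewer than $d$ edges, delete those edges. This happens at most $2n$ times, so fewer than $2dn$ edges are deleted. The remaining edges form $H$. ∎

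*Proof of Theorem 1.* Let $k=\lfloor p/3\rfloor$ and $d=\lceil k(9n)^{1/k}\rceil$. Then $d\ge p$ and $\binom dk\ge(d/k)^k>8n$. We show that $g(p,p;p)>n^2/(12p^2d)$, which is $\Omega(n^{2-1/k})$.

Suppose not, and take $H$ from Lemma 3 with $s=t=m=p$. By (a), a connected subgraph with fewer than $p$ edges can always be enlarged by one edge so that it stays connected. This has two consequences.

**(I)** *No connected subgraph with at most $p$ edges contains both a cycle and two edges with the same label.* Otherwise, enlarge it to $p$ edges. It then has at most $p$ vertices and at most $p-1$ labels, contrary to (b).

**(II)** *No connected subgraph with at most $p-1$ edges contains two distinct cycles.* Otherwise, enlarge it to $p-1$ edges. It then has at most $p-2$ vertices. By (a), we can add another edge whose label is already present. The resulting $p$ edges have at most $p$ vertices and at most $p-1$ labels, contrary to (b).

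Consider the trails of length $k$ starting at a fixed vertex. There are at least $d(d-1)\cdots(d-k+1)=k!\binom dk$ of them, and at most $k!$ have any given edge set.

The trails with a given last edge and a given last vertex have at most two different edge sets. Indeed, if $E_1,E_2,E_3$ were three, then $E_1\triangle E_2$ and $E_1\triangle E_3$ would be distinct nonempty edge sets with all degrees even. Each is therefore a union of cycles. So the connected graph $E_1\cup E_2\cup E_3$, which has at most $3k-2$ edges, would violate (II).

Hence at most $4\cdot k!$ trails have a given last edge, and at least $\binom dk/4>2n$ different last edges occur. Choose one trail for each. At most $n$ chosen trails share their last vertex with no other chosen trail, and at most $n$ share their last label with no other. So some chosen trail $P$ has the same last vertex as a chosen trail $Q\ne P$, and the same last label as a chosen trail $R\ne P$.

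The graph $P\cup Q$ contains a cycle, because in a tree a trail is determined by its ends. The last edges of $P$ and $R$ are distinct and have the same label. Since $P\cup Q\cup R$ is connected and has at most $3k\le p$ edges, this contradicts (I). ∎

## 3. Proof of Theorem 2

Let $m=\lfloor(s+t)/2\rfloor-1\ge s-1$. Suppose that $g(s,t;m)\le n^2/(12t^2m)$, and take $H$ from Lemma 3 with $d=m$. Choose $s-1$ edges at one vertex, and then $m-s+1$ further edges with the same label as the first. These $m$ edges have at most $s-1$ labels and at most $s+2(m-s+1)\le t$ vertices, contrary to (b). Hence $n^2/(12t^2m)<g(s,t;m)\le n^2$. ∎

## 4. The other color energy bounds

**Theorem 4.**

*(i) Let $h,b\ge2$, let $\ell\ge\max\{5,2h-1\}$ be odd, and put $p=h\big((\ell-1)b/2+1\big)$. Then*
$$g\big(p,p;(h-1)\ell b\big)=\Omega\Big(n^{\frac{h}{h-1}\left(1-\frac1\ell\right)}\Big).$$

*(ii) For every $h\ge2$,*
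$$g\big(2h,h(h-1);h(h-1)\big)=\Omega\big(n^{1+1/(h-1)}\big).$$

For $h=2$, part (i) is [5, Theorem 1.7]. For $h\ge3$ it strengthens [5, Theorem 1.8], which has $(h-1)\ell b-1$ in place of $(h-1)\ell b$. Part (ii) strengthens [5, Theorem 1.9], whose exponent is $1+1/(2h-3)$.

The proofs in [5] use Turán theorems for theta graphs and subdivided cliques, which we do not need. The reduction to proper colorings is noted in [2], and Step 3 is a version of the reservoir idea from [2]. The simplification is to let a transversal meet both $A$ and $B$, so that the two sides can be filled up together.

*Proof.* In (ii), the case $h=2$ follows from Theorem 2 and the case $h=3$ from Theorem 1, so assume $h\ge4$ there. Write
$$(s,t,m,\alpha)=\begin{cases}\big(p,\ p,\ (h-1)\ell b,\ 1/\ell\big)&\text{in (i)},\\[2pt] \big(2h,\ h(h-1),\ h(h-1),\ 0\big)&\text{in (ii)}.\end{cases}$$
If the theorem fails, then along a sequence of values of $n$ there are colorings with
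$$N=o\big(n^{\frac h{h-1}(1-\alpha)}\big)$$
colors in which every $K_{s,t}$ has fewer than $m$ repetitions. Note that $N=o(n^2)$ and $n^{2h}/N^{h-1}=\omega(n^{h+h\alpha})$.

**Step 1: there is no monochromatic star with $t$ edges.** Suppose there is one, say with center in $B$. We first find a set $F$ of $s-1$ edges with at most $h$ vertices in $A$ and at most $\lceil(s-1)/h\rceil$ colors.

This is immediate if some vertex of $A$ lies on $s-1$ edges of one color. Otherwise, with $n_i$ as in Lemma 3, we have $\sum_i n_i\ge n^2/s$. By convexity,
$$\sum_i\binom{n_i}h=\Omega(n^{2h}/N^{h-1})=\omega(n^h).$$
So some $h$ vertices of $A$ see $s$ common colors. Take edges at these vertices, $h$ of each common color in turn, until there are $s-1$.

Add to $F$ another $t-h$ edges from the star, choosing their leaves outside $V(F)$. The result lies in a $K_{s,t}$ and has at least
$$s+t-h-2-\lceil(s-1)/h\rceil$$
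repetitions. This number equals $m+(\ell-2h+1)b/2+h-3$ in (i), and $m+h-4$ in (ii). In both cases it is at least $m$, a contradiction.

**Step 2: cleaning.** By Step 1, each color class contains a matching, found greedily, with at least a $1/(2t)$ fraction of its edges. Keep only these matchings. A *bundle* is a set of $h$ kept edges of one color. A *transversal* of a bundle is a set consisting of one end of each of its edges. Distinct bundles with a common transversal have distinct colors.

By convexity there are $\Omega(n^{2h}/N^{h-1})$ bundles, while there are at most $(2n)^h$ possible transversals. Delete bundles as in the last paragraph of the proof of Lemma 3. This leaves a nonempty family in which every transversal of a member is a transversal of at least $d=\omega(n^{h\alpha})$ members. In particular $d\to\infty$. From now on, "bundle" means a member of this family.

**Step 3: filling up.** *Let $F$ be a nonempty union of bundles with $e$ edges and $v$ vertices, at most $s$ of them in $A$ and at most $t$ in $B$. Then some $K_{s,t}$ has at least*
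$$\big\lfloor(1-1/h)(s+t+e-v)\big\rfloor \tag{2}$$
*repetitions.*

Let $i,j\ge0$ with $i+j\le h$. A bundle in $F$ has a transversal with $i$ vertices in $B$ and $h-i$ in $A$. Since $d\to\infty$, this is also a transversal of a bundle whose color has not yet been used. From that bundle we can add $i+j$ new edges of one color, bringing at most $i$ new vertices in $A$ and at most $j$ in $B$.

Repeating this, we add $s+t-v$ edges in $\lceil(s+t-v)/h\rceil$ colors while staying inside a $K_{s,t}$. The original $F$ has at most $\lfloor e/h\rfloor$ colors. So we finish with $e'=s+t+e-v$ edges and at most $\lceil e'/h\rceil$ colors, which proves (2).

**Proof of (ii).** Let $F$ be a single bundle. Then $s+t+e-v=h^2$, so (2) equals $m$, a contradiction.

**Proof of (i).** Fix a transversal $X_0\subseteq A$ of some bundle. A *chain* is a sequence $M_1,\dots,M_\ell$ of bundles of distinct colors in which $X_{i-1}$ is a transversal of $M_i$, where $X_i=V(M_i)\setminus X_{i-1}$.

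There are at least $(d-\ell)^\ell=\omega(n^h)$ chains, so $\omega(1)$ of them have the same final set $X_\ell\subseteq B$. A chain is determined by its sequence of colors. Hence only boundedly many chains take all their colors from a given bounded set. We can therefore choose $b$ chains with the same $X_\ell$, each having a color absent from the earlier ones.

Let $F$ be their union. The sets $X_i$ alternate between $A$ and $B$, so $F$ has at most $h+bh(\ell-1)/2=p$ vertices on each side.

Each chain splits into $h$ edge-disjoint trails from $X_0$ to $X_\ell$, each containing an edge of that chain's new color. Build $F$ from the $2h$ vertices of $X_0\cup X_\ell$ by traversing these $hb$ trails in order. Every trail contributes a new edge. Each new edge brings at most one new vertex. The last new edge of a trail brings none, since it leads to $X_\ell$ or to an edge already present. Thus each trail increases $e-v$ by at least one, and finally $e-v\ge hb-2h$.

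It follows that $2p+e-v\ge h\ell b$. So (2) is at least $(h-1)\ell b=m$, a contradiction. ∎
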